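\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bx}{\mathbf x}
\newcommand{\DR}{\mathsf{DR}^{\mathsf{log}}_g}
\newcommand{\aj}{\mathsf{aj}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
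\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}

\title{Pluricanonical cycles and monomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Markwig and Ranganathan showed that pairing the logarithmic pluricanonical double ramification cycle with the branch polynomial counts leaky tropical covers, and that the count is piecewise polynomial. We give a short proof that needs no degeneration or splitting formula. On the boundary stratum of a tropical cover, the Abel--Jacobi map is monomial, and its exponents are the expansion factors. The multiplicity of the cover is then found by counting roots of unity. The same calculation recovers the double Hurwitz numbers of every genus up to that of the cycle. Polynomiality follows from Brion's formula.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
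\tableofcontents

\section{Introduction}

The pluricanonical double ramification condition on a smooth pointed curve of genus $g$ is
\[
\cO_C(x_1p_1+\cdots+x_np_n)\cong(\omega_C^{\mathsf{log}})^{\otimes k}.
\]
Here $r=2g-2+n$ is positive, $k$ is any integer, and $\bx\in\ZZ^n$ has sum $kr$. Cavalieri, Markwig and Ranganathan~\cite{CMR} attach two numbers to these data.

\begin{enumerate}[(i)]
\item {\bf Cohomological.} The condition defines a cycle class $\DR(\bx,k)$ of dimension $r-1$ on a toroidal modification of $\Mbar_{g,n}$. It can be paired with the \emph{branch polynomial} $br_g(\bx,k)$, a piecewise polynomial of degree $r-1$. Both are recalled in Section~\ref{sec:setup}.
\item {\bf Combinatorial.} A \emph{$k$-leaky graph} is a connected loopless graph of genus $g$ with $n$ labelled ends and $r$ totally ordered vertices, each trivalent of genus $0$ or univalent of genus $1$. Each bounded edge $e$ points to its larger vertex and has an \emph{expansion factor} $w_e\in\ZZ_{>0}$. At every vertex the inflow exceeds the outflow by $k$, where the $i$th end counts as an inflow of $x_i$. If $\Gamma$ has $s$ vertices of genus $1$, put
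\begin{equation}\label{eq:mult}
\mult(\Gamma)=\frac{1}{|\Aut\Gamma|}\Big(-\frac1{24}\Big)^{s}\prod_e w_e .
\end{equation}
The \emph{leaky number} $L_g(\bx,k)$ is the sum of $\mult(\Gamma)$ over all $k$-leaky graphs.
\end{enumerate}

The central result of~\cite{CMR} is that these numbers agree. We derive this directly from the definition of the cycle.

\subsection{Main results}
The three theorems below are due to~\cite{CMR}, and we keep their lettering. Our contribution is the proof. Let $H_g(\bx)$ be the double Hurwitz number, with the preimages of $0$ and $\infty$ labelled.

\begin{maintheorem}\label{thm:A}
If $k=0$ and the entries of $\bx$ are nonzero, then
\[
\deg\big(br_g(\bx,0)\cap\DR(\bx,0)\big)=H_g(\bx).
\]
The class of the branch polynomial is an explicit linear combination of boundary strata.
\end{maintheorem}

The main theorem allows arbitrary $k$ and $\bx$.

\begin{maintheorem}\label{thm:B}
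There is an equality
\[
\deg\big(br_g(\bx,k)\cap\DR(\bx,k)\big)=L_g(\bx,k),
\]
and this number is a piecewise polynomial function of $\bx$.
\end{maintheorem}

The walls and the degree are given in Theorem~\ref{thm:poly}. The last statement concerns a variant $br_{h<g}(\bx,0)$ of the branch polynomial, defined in Section~\ref{sec:lower}.

\begin{maintheorem}\label{thm:C}
Under the hypotheses of Theorem~\ref{thm:A}, for $0\le h<g$ we have
\[
\deg\big(br_{h<g}(\bx,0)\cap\DR(\bx,0)\big)=H_h(\bx).
\]
\end{maintheorem}

All three equalities come from one calculation. The stratum of a leaky graph has a coordinate $z_e\in\CC^\star$ for every edge, and in these coordinates the Abel--Jacobi map is a translate of
\[
(z_e)_e\longmapsto(z_e^{w_e})_e .
\]
This gives the factor $\prod w_e$. The image lies in the toric part of the Jacobian, whose normal bundle gives the factors $-\frac1{24}$. Section~\ref{sec:main} carries this out. Beyond the definition of the cycle, it uses only the basic properties of Gysin maps~\cite{Ful,Vis} and the value $\int_{\Mbar_{1,1}}\lambda_1=\frac1{24}$.

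\subsection{Further discussion and earlier work}
The proof of Theorem~\ref{thm:B} in~\cite{CMR} constructs two-dimensional expansions of a projective bundle over the curve, applies the logarithmic degeneration formula~\cite{R}, and counts logarithmic lifts using~\cite{ACGS}. Theorems~\ref{thm:A} and~\ref{thm:C} are proved there separately, through the virtual class of rubber maps. Cavalieri, Markwig and Schmitt~\cite{CMS} extend Theorem~\ref{thm:B} to descendants. They first prove a splitting formula, which expresses the product with a branch class in terms of smaller double ramification cycles; related formulas appear in~\cite{CSS,Spe}. None of these steps is needed below, and no two virtual classes are ever compared. We do not treat descendants.

Two observations that we use already appear in~\cite[Section~4]{CMR}. Moving in a stratum changes the gluing of a line bundle at the nodes, and a genus $1$ leaf is obstructed by the dual Hodge bundle. The first serves there to show that the intersection is nonempty. Our point is that it also gives the multiplicity once its exponents are recorded.

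The line bundle in Lemma~\ref{lem:monomial} is the one used by Holmes~\cite{Hol} and Marcus--Wise~\cite{MW} to extend the Abel--Jacobi map. Holmes and Schmitt~\cite{HS} compute multiplicities of this map at generic points of the double ramification locus by deformation theory. Our coordinates and roots of unity correspond to the rescaling parameters and prong-matchings of multi-scale differentials~\cite{BCGGM,CGHMS}. Reading a tropical multiplicity as the degree of a map of tori is familiar from Nishinou--Siebert~\cite{NS}.

The approach to polynomiality through flows on graphs is due to Cavalieri, Johnson and Markwig~\cite{CJM2}. For leaky numbers and their generalizations see~\cite{ALK,CMR,CMS,HK}. We sum over flows using Brion's formula. Formulas of this kind, valid up to the boundary of a chamber, are well known for network flows~\cite{BDV}.

We follow the corrected version of~\cite{CMR}, which includes the genus $1$ leaves. Remarks~\ref{rem:norm}, \ref{rem:sign} and~\ref{rem:walls} fix a normalization, a sign, and the list of walls.

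\section{Tropical covers and the logarithmic cycle}\label{sec:setup}

This section recalls the objects of~\cite[Section~2]{CMR} in coordinates. We work over $\CC$, and Chow groups have rational coefficients.

\subsection{Combinatorial types}
A \emph{type} $\Gamma$ consists of a stable graph of genus $g$ with $n$ labelled ends, a partition of its vertices into nonempty \emph{levels} numbered $1,\ldots,m$, and a positive integer $w_e$ for each edge joining different levels. These edges form the set $E$, and each points to its larger level. The other bounded edges are called \emph{contracted}. At each vertex $v$ we require
\begin{equation}\label{eq:leaky}
\sum_{i\text{ at }v}x_i+\sum_{e\text{ into }v}w_e-\sum_{e\text{ out of }v}w_e=k\,\big(2g(v)-2+\val(v)\big).
\end{equation}
Automorphisms preserve all of these data. If $e$ runs from level $a$ to level $b$, we write $j\in e$ to mean $a\le j<b$.

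Tropical covers of $\RR$ of type $\Gamma$ are parameterized by an orthant $\sigma_\Gamma$. Its \emph{coordinates} are the distances $\delta_1,\ldots,\delta_{m-1}$ between consecutive levels and the lengths of the contracted edges. An edge $e\in E$ has length
\begin{equation}\label{eq:length}
\ell_e=\sum_{j\in e}\delta_j/w_e .
\end{equation}
A point is integral if all of these summands and all contracted lengths are integers. The primitive coordinate in the $j$th direction is therefore $\delta_j/N_j$, where
\[
N_j=\lcm\{w_e: j\in e\}.
\]
Passing to a face merges adjacent levels and collapses the edges whose length becomes zero. The orthants glue along faces to a cone stack $\mathsf{DR}^{\mathrm{trop}}_g(\bx,k)$.

\subsection{The modification and the cycle}
The map $\mathsf{DR}^{\mathrm{trop}}_g(\bx,k)\to\mathcal M_{g,n}^{\mathrm{trop}}$ defines a birational toroidal morphism $X\to\Mbar_{g,n}$, in general not proper. The smooth Deligne--Mumford stack $X$ is denoted $\mathcal M^\circ_{g,n}(\bx,k)$ in~\cite{CMR}. As usual in toric geometry, its charts are obtained by writing~\eqref{eq:length} multiplicatively.

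Explicitly, let $C$ be a stable curve whose dual graph underlies $\Gamma$. Let $U$ be the base of its analytic versal deformation, with the node $e$ given by $\xi\eta=q_e$. Put
\begin{equation}\label{eq:chart}
\widetilde U=\Big\{(u,t,z)\in U\times\CC^{m-1}\times(\CC^\star)^E\ :\ q_e(u)=z_e\prod_{j\in e}t_j^{N_j/w_e}\text{ for all }e\in E\Big\}.
\end{equation}
An element $\rho$ of $G=(\CC^\star)^{m-1}$ acts by
\begin{equation}\label{eq:action}
t_j\mapsto\rho_j^{-1}t_j,\qquad z_e\mapsto z_e\prod_{j\in e}\rho_j^{N_j/w_e}.
\end{equation}
The quotients $[\widetilde U/G]$ form an \'etale cover of $X$.

Let $J\to\Mbar_{g,n}$ be the smooth separated group scheme of line bundles of multidegree zero. Over $\mathcal M_{g,n}$ it has the section
\[
\cL=\cO\Big(\sum x_ip_i\Big)\otimes(\omega^{\mathsf{log}})^{\otimes -k}.
\]
The construction of the cycle rests on two facts from~\cite{Hol,MW}: this section extends to a morphism $\aj\colon X\to J$, and the preimage $Z\subset X$ of the zero section is proper. One sets
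\[
\DR(\bx,k)=0^![X]\in\mathsf{CH}_{r-1}(Z),
\]
where $0^!$ is the refined Gysin map of the zero section. In~\cite{CMR} this is written as the intersection of two sections of the Picard scheme, whose difference is $\aj$.

A piecewise polynomial $\varphi$ on $\mathsf{DR}^{\mathrm{trop}}_g(\bx,k)$ defines an operational class on $X$; see~\cite{MPS}. Operational classes commute with Gysin maps, so
\begin{equation}\label{eq:commute}
\varphi\cap\DR(\bx,k)=0^!\big(\varphi\cap[X]\big).
\end{equation}

\subsection{Rigid types and the branch polynomial}
The positive integers $2g(v)-2+\val(v)$ add up to $r$. A type therefore has at most $r$ vertices. If it has exactly $r$, each is trivalent of genus $0$ or univalent of genus $1$.

\begin{definition}
A type is \emph{rigid} if it has $r$ vertices and each level, with its contracted edges, is a tree. Its multiplicity is defined by~\eqref{eq:mult}, with the product taken over $E$.
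\end{definition}

The $k$-leaky graphs are the rigid types in which each level is a single vertex. Other rigid types are needed only for Theorem~\ref{thm:C}.

Let $\Gamma$ be rigid. In a degeneration of $\Gamma$ no vertex can split, because there are already $r$. No level can split either, because its contracted edges connect it. Thus the cones having $\sigma_\Gamma$ as a face arise only by replacing genus $1$ vertices with contracted loops. Let $\varphi_\Gamma$ be the product of the coordinates of $\sigma_\Gamma$ on these cones, and zero on all other cones. The product of the \emph{primitive} coordinates is the class of the closed stratum $V_\Gamma\subset X$ of $\sigma_\Gamma$, so
\begin{equation}\label{eq:class}
\varphi_\Gamma\cap[X]=N_1\cdots N_{m-1}\,[V_\Gamma].
\end{equation}

\begin{definition}
The \emph{branch polynomial} $br_g(\bx,k)$ equals $\delta_1\cdots\delta_{r-1}$ on cones with $r$ levels and vanishes on the others.
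\end{definition}

A type with $r$ levels has one vertex in each level. Its contracted edges are loops, and collapsing them leaves a $k$-leaky graph. Hence
\begin{equation}\label{eq:branch}
br_g(\bx,k)=\sum_{\Gamma\ k\text{-leaky}}\varphi_\Gamma .
\end{equation}

\begin{remark}\label{rem:norm}
Our branch polynomial is the pullback of the codimension $r-1$ stratum in the stack of expansions of the target. This is the class used in the proofs in~\cite[Sections~3.2 and~4.2]{CMR} and in~\cite{CMS}. It is also written in~\cite{CMR} as a sum of products of ray functions. The coefficients of such an expression depend on the lattice, and for the lattice above they are given by~\eqref{eq:class}.
\end{remark}

\section{Leaky numbers from the Abel--Jacobi map}\label{sec:main}

Fix a rigid type $\Gamma$ with $m$ levels and $s$ vertices of genus $1$. We describe $V_\Gamma$ and the Jacobian over it, compute $\aj$ there, and take the degree.

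\subsection{Two tori}
The curves that occur are parameterized by
\[
B=\prod_v\Mbar_{g(v),\val(v)}=(\Mbar_{1,1})^s .
\]
In the chart~\eqref{eq:chart}, the stratum is cut out by $t=0$ and by $q_e=0$ for the contracted edges of $\Gamma$. What remains is a point of $B$ and an arbitrary $z\in(\CC^\star)^E$. A change of local coordinates multiplies $q_e$ and $z_e$ by the same unit, so $z_e$ is a nonzero vector in the normal line that smooths the node $e$. These loci therefore glue to a $(\CC^\star)^E$-torsor $P\to B$. A point of
\[
W=[P/G]
\]
is a point of $V_\Gamma$ with an identification of its type, loops collapsed, with $\Gamma$. Thus $W\to V_\Gamma$ is finite \'etale of degree $|\Aut\Gamma|$.

For a curve $C$ in $B$, let $C_a$ be the connected subcurve at level $a$. A line bundle on $C$ that is trivial on every $C_a$ is given by a gluing constant for each $e\in E$, up to rescaling the trivializations. Such bundles form the torus
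\[
T=(\CC^\star)^E/\partial(\CC^\star)^{m-1},\qquad(\partial\nu)_e=\prod_{j\in e}\nu_j ,
\]
where $\nu_j$ rescales all levels greater than $j$. The map $\partial$ is injective because $\Gamma$ is connected. Since the levels are trees, restriction to the genus $1$ components gives an exact sequence of smooth group schemes over $B$,
\[
1\longrightarrow B\times T\longrightarrow J|_B\longrightarrow\prod_{g(v)=1}\mathrm{Pic}^0(C_v)\longrightarrow 1 .
\]
The normal bundle $\mathcal N$ of $B\times T$ in $J|_B$ is therefore pulled back from the bundle $\bigoplus_{g(v)=1}H^1(C_v,\cO)$ on $B$. This is the sum of the dual Hodge bundles of the $s$ factors, so
\begin{equation}\label{eq:hodge}
\int_Bc_s(\mathcal N)=\Big(-\frac1{24}\Big)^s .
\end{equation}

\subsection{The monomial map}
For $c\in(\CC^\star)^E$, write $c^w=(c_e^{w_e})_{e\in E}$.

\begin{lemma}\label{lem:monomial}
The Abel--Jacobi map on $P$ factors through a morphism $f\colon P\to B\times T$, and
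\[
f(c\cdot z)=[c^w]\cdot f(z)\qquad\text{for all }c\in(\CC^\star)^E,\ z\in P.
\]
\end{lemma}

\begin{proof}
Since $P$ is reduced, both claims can be checked over one curve $C$ of $B$ at a time. We use the chart~\eqref{eq:chart} at $C$, and put $\tau_a=\prod_{j<a}t_j^{N_j}$. Let $e\in E$ run from level $a$ to level $b$. Write its node $p_e$ as $\xi\eta=q_e$, with $\xi$ the coordinate on $C_a$ and $\eta$ the coordinate on $C_b$. The $w_e$th power of the equation in~\eqref{eq:chart} is $(\xi\eta)^{w_e}=z_e^{w_e}\tau_b/\tau_a$, that is,
\begin{equation}\label{eq:key}
\tau_a\,\xi^{w_e}=z_e^{w_e}\,\tau_b\,\eta^{-w_e}.
\end{equation}

On the universal curve over a neighbourhood of $(C,0,z)\in\widetilde U$, define an invertible ideal $\cI$ as follows. Along $C_a$, away from the nodes in $E$, it is generated by $\tau_a$. Near $p_e$ it is generated by the function~\eqref{eq:key}. These prescriptions agree, because $\xi$ is a unit on the overlap along $C_a$, while $z_e$ and $\eta$ are units on the overlap along $C_b$. Over the locus of smooth curves, $\cI$ is the unit ideal.

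Sending the generator $\tau_a$ to $1$ gives an isomorphism
\[
\cI|_{C_a}\cong\cO_{C_a}\Big(\sum_{e\text{ into }a}w_ep_e-\sum_{e\text{ out of }a}w_ep_e\Big).
\]
By~\eqref{eq:key}, the generator at $p_e$ becomes $\xi^{w_e}$ on $C_a$ and $z_e^{w_e}\eta^{-w_e}$ on $C_b$. So $(\cL\otimes\cI)|_C$ is glued from line bundles on the $C_a$ that do not depend on $z$, and the gluing at $p_e$ is $z_e^{w_e}$ times a fixed isomorphism.

These bundles on the $C_a$ are trivial. Indeed, by~\eqref{eq:leaky} they have degree zero on each genus $0$ component. On a genus $1$ component $C_v$, smooth or nodal, with special point $p$, we get
\[
\cO(kp)\otimes\omega_{C_v}(p)^{\otimes-k}=\omega_{C_v}^{\otimes-k}\cong\cO_{C_v}.
\]
Finally, the components of $C_a$ are arranged in a tree.

In particular $\cL\otimes\cI$ has multidegree zero. It agrees with $\cL$ over the dense locus of smooth curves, and $J$ is separated, so it represents $\aj$. Both claims follow.
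\end{proof}

\subsection{The multiplicity}

\begin{proposition}\label{prop:mult}
For every rigid type, $\deg\big(\varphi_\Gamma\cap\DR(\bx,k)\big)=\mult(\Gamma)$.
\end{proposition}

\begin{proof}
The homomorphism $(\CC^\star)^E\to T$, $z\mapsto[z^w]$, is surjective. By Lemma~\ref{lem:monomial}, we can trivialize $P$ \'etale locally on $B$ so that $f$ is this homomorphism. In particular, the induced map $W\to B\times T$ is smooth. Let $F\subset W$ be the preimage of $B\times\{1\}$. It is locally the product of $B$ with
\[
\big[\{(z,\nu):z^w=\partial\nu\}\,/\,G\big].
\]
By~\eqref{eq:action}, an element $\rho\in G$ multiplies $\nu_j$ by $\rho_j^{N_j}$. Using $G$ to set $\nu=1$ identifies this quotient with
\[
\Big[\prod_{e\in E}\mu_{w_e}\Big/\prod_{j}\mu_{N_j}\Big],
\]
where $\mu_d$ is the group of $d$th roots of unity. So $F\to B$ is proper and \'etale, of degree $\prod w_e/\prod N_j$.

Now factor the zero section as $B\hookrightarrow B\times T\hookrightarrow J|_B$. Since $W$ maps into $B\times T$, the Gysin map of the second inclusion multiplies $[W]$ by $c_s(\mathcal N)$. This is the self-intersection formula~\cite[Section~6.3]{Ful}. Since $W\to B\times T$ is flat, the Gysin map of the first inclusion sends $[W]$ to $[F]$. Hence $0^![W]=c_s(\mathcal N)\cap[F]$. Combining this with~\eqref{eq:commute}, \eqref{eq:class} and~\eqref{eq:hodge},
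\[
\deg\big(\varphi_\Gamma\cap\DR(\bx,k)\big)
=\frac{\prod N_j}{|\Aut\Gamma|}\,\deg 0^![W]
=\frac{\prod N_j}{|\Aut\Gamma|}\cdot\frac{\prod w_e}{\prod N_j}\cdot\Big(-\frac1{24}\Big)^s. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By~\eqref{eq:branch}, the equality is the sum of Proposition~\ref{prop:mult} over the $k$-leaky graphs. Piecewise polynomiality is Theorem~\ref{thm:poly} below.\qed

\begin{example}
Let $g=1$ and $n=2$, and let $\Gamma$ have two parallel edges with expansion factors $a$ and $b$. Then $f$ is a constant times $z_1^az_2^{-b}$. Its fibre consists of $\gcd(a,b)$ free $G$-orbits, and $N_1=\lcm(a,b)$. The product of these numbers is $ab$. For $k\neq0$ there is also a graph with a genus $1$ leaf. Altogether, with $y=|x_1-k|$,
\[
L_1(\bx,k)=\frac12\sum_{a+b=y}ab-\frac{|k|}{24}=\frac{y^3-y}{12}-\frac{|k|}{24}.
\]
\end{example}

\begin{remark}
In~\cite{CMR} the factor $\prod w_e$ in $L_g(\bx,k)$ is introduced as a lattice index. It is the index of the map sending the edge lengths $(\ell_e)$ to the closing conditions of the cycles and the distances $\delta_j$. Compute both with a spanning tree. The map is then $(\ell_e)\mapsto(w_e\ell_e)$ followed by a unimodular map, so the two definitions agree.
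\end{remark}

\section{Double Hurwitz numbers}

In this section $k=0$ and the entries of $\bx$ are nonzero. By~\eqref{eq:leaky}, a $0$-leaky graph then has no vertex of genus $1$.

\subsection{Proof of Theorem~\ref{thm:A}}
The expression in strata is given by~\eqref{eq:class} and~\eqref{eq:branch}. By Theorem~\ref{thm:B}, it remains to see that $L_g(\bx,0)=H_g(\bx)$. This is the cut-and-join count of~\cite{CJM1}, which we recall.

Let $d=\sum_{x_i>0}x_i$. By the Riemann existence theorem, $d!\,H_g(\bx)$ counts sequences $\pi_0,\ldots,\pi_r$ in $S_d$ that generate a transitive subgroup and whose consecutive terms differ by a transposition. The cycles of $\pi_0$ are labelled by the $i$ with $x_i>0$, those of $\pi_r$ are labelled by the $i$ with $x_i<0$, and the $i$th cycle has length $|x_i|$. Each transposition joins two cycles or cuts one. Following the cycles and their lengths therefore produces a $0$-leaky graph, with transitivity corresponding to connectedness.

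Count the sequences together with an isomorphism of their graph with a given $\Gamma$. There are $d!/\prod_{x_i>0}x_i$ choices of the labelled permutation $\pi_0$. Two cycles of lengths $a$ and $b$ can be joined in $ab$ ways. A cycle of length $a+b$ can be cut into an ordered pair of cycles of lengths $a,b$ in $a+b$ ways. So each vertex contributes the product of its incoming weights, and the total is $d!\prod_e w_e$. Dividing by $d!\,|\Aut\Gamma|$ gives $\mult(\Gamma)$.\qed

\subsection{Lower genus}\label{sec:lower}
Let $0\le h<g$. Fix a trivalent tree $Y$ with one leaf as its root and $g-h$ further leaves, each of genus $1$. Given a $0$-leaky graph $\Gamma$ of genus $h$, put a new vertex on its first end and identify it with the root of $Y$. Declare $Y$ to be a new level, the first if $x_1>0$ and the last if $x_1<0$. The result is a rigid type $\Gamma'$ of genus $g$. Following~\cite[Section~3.4]{CMR}, with the normalization of Remark~\ref{rem:norm}, set
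\[
br_{h<g}(\bx,0)=\frac{(-24)^{g-h}\,|\Aut Y|}{|x_1|}\sum_\Gamma\varphi_{\Gamma'} .
\]
When $(h,n)=(0,2)$, the only $\Gamma$ is understood to be a line without vertices.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The type $\Gamma'$ has $g-h$ vertices of genus $1$ and automorphism group $\Aut\Gamma\times\Aut Y$. Its non-contracted edges are those of $\Gamma$ and one new edge with expansion factor $|x_1|$. By Proposition~\ref{prop:mult}, the summand indexed by $\Gamma$ contributes $\mult(\Gamma)$, and these add up to $L_h(\bx,0)=H_h(\bx)$. When $(h,n)=(0,2)$ there is no new edge, and the result is $1/|x_1|=H_0(\bx)$.
\end{proof}

\begin{remark}\label{rem:sign}
The constant in~\cite{CMR} has $24^{g-h}$ in place of $(-24)^{g-h}$. The sign is needed because $\mathcal N$ is a sum of \emph{dual} Hodge bundles.
\end{remark}

\section{Polynomiality of leaky numbers}

\subsection{Chambers and flows}
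Let $n\ge1$, and regard $k=\frac1r\sum x_i$ as a linear function of $\bx\in\RR^n$. A \emph{chamber} is a connected component of the complement of the hyperplanes
\begin{equation}\label{eq:walls}
\sum_{i\in I}x_i=ck,\qquad I\subseteq\{1,\ldots,n\},\quad c\in\{1,\ldots,r-1\}.
\end{equation}
Call $\bx$ \emph{integral} if its entries and $k$ are integers.

\begin{theorem}\label{thm:poly}
On the integral points of the closure of a chamber, $L_g(\bx,k)$ is a polynomial in $\bx$. Its degree is $4g-3+n$, except that it is constant when $(g,n)=(1,1)$. In particular, for each fixed $k$ the leaky number is piecewise polynomial of degree at most $4g-3+n$.
\end{theorem}

We use Brion's formula~\cite{Bri,BHS}. For a rational polytope $Q\subset\RR^E$, it states that $\sum_{w\in Q\cap\ZZ^E}\exp\langle y,w\rangle$ is the sum of the corresponding series for the tangent cones at the vertices of $Q$, each continued meromorphically in $y$.

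\begin{proof}
A \emph{shape} $\Theta$ is a graph as in the definition of a leaky graph, with its vertex order but without expansion factors. There are finitely many. Let $E$ be the set of bounded edges of $\Theta$. For a flow $w\in\RR^E$, let $\dv w$ record outflow minus inflow at each vertex, and put $b_v(\bx)=\sum_{i\text{ at }v}x_i-k$. By the orbit--stabilizer theorem,
\[
L_g(\bx,k)=\sum_\Theta\frac{(-1/24)^{s}}{|\Aut\Theta|}\,F_\Theta(\bx),
\qquad
F_\Theta(\bx)=\sum_{\substack{w\in\ZZ_{>0}^E\\ \dv w=b(\bx)}}\ \prod_e w_e .
\]

Fix a shape $\Theta$ and a chamber $\mathfrak c$. Choose a rational point $\bx^0\in\mathfrak c$ and a flow $\epsilon\in\QQ^E$ with $\dv\epsilon=b(\bx^0)$. This is possible because $\Theta$ is connected and $\sum_vb_v=0$. Scale both so that all $|\epsilon_e|<1$. For integral $\bx\in\overline{\mathfrak c}$, consider
\[
Q=\{w\in\RR^E:\ \dv w=b(\bx),\ w_e\ge-\epsilon_e\text{ for all }e\}.
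\]
It is bounded, as $\Theta$ has no directed cycle. Its lattice points are nonnegative and include all the positive integer flows with divergence $b(\bx)$. So $F_\Theta(\bx)$ is the sum of $\prod w_e$ over $Q\cap\ZZ^E$.

The translate $Q+\epsilon$ consists of the nonnegative flows with divergence $b(\bx+\bx^0)$, and its vertices are those supported on forests. Now $\bx+\bx^0$ lies in $\mathfrak c$. For every proper nonempty set $A$ of vertices of $\Theta$, the number $\sum_{v\in A}b_v(\bx+\bx^0)$ is therefore nonzero, with a sign depending only on $\mathfrak c$. It follows that the forests are spanning trees. Moreover, each value of the flow supported on a spanning tree is one of these numbers, so the set $\mathcal S$ of trees that occur depends only on $\mathfrak c$.

The tangent cone of $Q$ at the vertex $S\in\mathcal S$ is defined by the inequalities with $e\notin S$. Its lattice points are
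\[
w_S(\bx)+\sum_{e\notin S}\ZZ_{\ge0}\,\gamma_{S,e}.
\]
Here $\gamma_{S,e}$ is the unit flow around the cycle in $S\cup e$, oriented along $e$. The flow $w_S(\bx)$ has divergence $b(\bx)$ and takes the values $\lceil-\epsilon_e\rceil$ off $S$; it has integer entries and is an affine function of $\bx$. Brion's formula gives
\[
\sum_{w\in Q\cap\ZZ^E}\exp\langle y,w\rangle=\sum_{S\in\mathcal S}\frac{\exp\langle y,w_S(\bx)\rangle}{\prod_{e\notin S}\big(1-\exp\langle y,\gamma_{S,e}\rangle\big)} .
\]
Each denominator has $g-s$ factors and is independent of $\bx$. Compare the parts of degree $|E|$ in $y$. For generic $y$, we find that $\sum_w\langle y,w\rangle^{|E|}$ is a polynomial in $\bx$ of degree at most
\[
|E|+g-s=4g-3+n-2s .
\]
The monomial $\prod w_e$ is a linear combination of such powers $\langle y,w\rangle^{|E|}$, so the same holds for $F_\Theta$. This proves polynomiality and the upper bound on the degree.

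If $(g,n)=(1,1)$, the leaky number is $-\frac1{24}$. Otherwise choose a loopless trivalent graph of genus $g$ with $n$ ends, a spanning tree in it, and an integral $\bx\in\mathfrak c$. The flow on the tree with divergence $b(\bx)$ is nonzero on each edge of the tree. Order the vertices so that these values are positive. Adding small flows around the cycles makes the flow positive on every edge of the resulting shape $\Theta$. Hence $F_\Theta(N\bx)$ grows at least as fast as a positive multiple of $N^{|E|+g}=N^{4g-3+n}$. The other shapes with $s=0$ contribute nonnegatively and those with $s>0$ have lower degree, so the bound is attained.
\end{proof}

\begin{remark}\label{rem:walls}
The integer $c$ in~\eqref{eq:walls} is the number of vertices on one side of a cut. The value $2g_I-2+|I|$ stated in~\cite[Section~5.1]{CMR} omits the edges of the cut. For example,
\[
L_0\big((x_1,\ldots,x_4),k\big)=|x_1+x_2-k|+|x_1+x_3-k|+|x_1+x_4-k|
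\]
has walls with $|I|=2$ and $c=1$, in agreement with the genus $0$ example worked out there.
\end{remark}

\end{document}
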